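\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gs}{g_4^{\mathrm{sm}}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\ags}{\overline{g}_4^{\,\mathrm{sm}}}
\newcommand{\agt}{\overline{g}_4^{\,\mathrm{top}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^{2}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Smooth and topological average 4-genus of 2-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Lowrance, Madras, and Raanes bound the average 4-genus of the 2-bridge knots with crossing number $c$ by $9.75c/\log_{10}c$. We lower this bound to $(\frac12+o(1))c/\log_2c$ for the smooth 4-genus, and we show that the ratio of the smooth average to the topological average stays bounded away from $1$. In fact, for all $\varepsilon,R>0$, a positive proportion of these knots have topological 4-genus at most $\varepsilon\sqrt c$ and smooth 4-genus at least $R\sqrt c$. As a step in this comparison, we show that the topological average is asymptotic to a constant multiple of $\sqrt c$.
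\end{abstract}

\maketitle

\section{Introduction}

A knot can bound a locally flat surface in the 4-ball whose genus is smaller than that of every smooth surface it bounds. Examples of this are usually constructed for the purpose. Here we ask whether the difference is common enough, and large enough, to be seen in an average over all 2-bridge knots with a given crossing number.

Several such averages are understood. Cohen and Lowrance \cite{CL} showed that the average Seifert genus grows linearly in the crossing number $c$. Cohen, Lowrance, Madras, and Raanes \cite{CLMR} showed that the average absolute signature is $\sqrt{2c/\pi}+o(1)$, and Baker et al.\ \cite{BCD} proved a central limit theorem for the signature.

\subsection{Smooth and topological 4-genus}
Let $\gs(K)$ and $\gt(K)$ be the least genus of a smooth, respectively locally flat, oriented surface in $B^4$ bounded by $K$. Feller and McCoy \cite{FM} found the first 2-bridge knots for which these differ.

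Baader, Kjuchukova, Lewark, Misev, and Ray \cite{BKLMR} proved that the average of $\gs$ is sublinear in a diagrammatic model of 2-bridge knots. They cut a knot into short summands and cancel mirror pairs. This method was made quantitative in \cite[Theorem 1.2]{CLMR}, which bounds the average 4-genus at crossing number $c$ by $9.75c/\log_{10}c$. That theorem is stated for $\gt$, but the surfaces in its proof are smooth.

\subsection{Results and Organization}
Let $\mathcal K(c)$ be the set of 2-bridge knots with crossing number $c$, up to mirror image. Write $\ags(c)$ and $\agt(c)$ for the averages of $\gs$ and $\gt$ over $\mathcal K(c)$. The first main theorem separates the two categories.

\begin{theorem}\label{thm:gap}
For all $\varepsilon,R>0$ there is $p>0$ such that, for all large $c$, at least $p|\mathcal K(c)|$ of the knots $K\in\mathcal K(c)$ satisfy
\[\gt(K)\le\varepsilon\sqrt c\qquad\text{and}\qquad\gs(K)\ge R\sqrt c.\]
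Moreover, there is $\delta>0$ such that $\ags(c)\ge(1+\delta)\,\agt(c)$ for all large $c$.
\end{theorem}

The second improves the upper bound in the smooth category. With logarithms to base $10$, it replaces the constant $9.75$ by $0.151$ for large $c$.

\begin{theorem}\label{thm:upper}
The average smooth 4-genus satisfies
\[\ags(c)\le\left(\frac12+O\Big(\frac{\log\log c}{\log c}\Big)\right)\frac{c}{\log_2c}.\]
\end{theorem}

Theorem \ref{thm:gap} requires the size of the topological average, which we find along the way.

\begin{proposition}\label{prop:kappa}
There is a constant $\kappa\ge1/\sqrt{2\pi}$ such that $\agt(c)=(\kappa+o(1))\sqrt c$.
\end{proposition}

We do not determine the order of growth of $\ags(c)$, which remains between $\sqrt c$ and $c/\log c$. Nor do we show that $\gs(K)>\gt(K)$ for almost all 2-bridge knots.

Section \ref{sec:background} describes the random model. Section \ref{sec:signature} proves a limit theorem for the Levine--Tristram signature function. Section \ref{sec:top} shows that this function determines $\gt$ up to a bounded error, using algebraic lemmas that are deferred to Subsection \ref{subsec:technical}. Section \ref{sec:lower} proves Theorem \ref{thm:gap}. There we use the instanton invariant of Daemi and Scaduto \cite{DS} to find two words whose exchange has a small effect on signatures and a large effect on smooth concordance. Making about $\sqrt c$ such exchanges distorts probabilities only by a bounded factor. Section \ref{sec:upper}, which depends only on Section \ref{sec:background}, proves Theorem \ref{thm:upper}.

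\section{Background}\label{sec:background}

In this section, we replace a random element of $\mathcal K(c)$ by a stationary random walk on a graph with three vertices. The walk is the Markov chain of \cite[Section 5.2]{CLMR}.

Write $-K$ for the reverse mirror image of $K$, and $kK$ for the connected sum of $k$ copies of $K$. Then $d(K,K')=\gs(K\#-K')$ is a translation-invariant metric on the smooth concordance group. If $V$ is a Seifert matrix of $K$, the \emph{signature function} is
\[\sigma_K(x)=\sign\big((1-\omega)V+(1-\bar\omega)V^T\big),\qquad|\omega|=1,\quad x=2-\omega-\bar\omega\in(0,4).\]
We regard it as an element of $L^\infty(0,4)$, with norm $\|\cdot\|$, so its values at jumps are ignored. It is an even-valued step function, additive under connected sum, and it jumps only at roots of the Alexander polynomial. The classical signature is $\sigma(K)=\sigma_K(4^-)$, and
\begin{equation}\label{eq:basic}
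|\sigma(K)|\le\|\sigma_K\|\le2\gt(K)\le2\gs(K);
\end{equation}
see \cite{Pow} for the middle inequality.

Consider horizontal 3-braids in the letters $a=\sigma_1$, which crosses the lower two strands, and $b=\sigma_2^{-1}$, which crosses the upper two. Orient two strands to the right and one to the left. The \emph{state} at a given position is $o_1$, $o_2$, or $o_3$ according as the top, middle, or bottom strand points left. The letter $a$ fixes $o_1$ and exchanges $o_2$ with $o_3$. The letter $b$ fixes $o_3$ and exchanges $o_1$ with $o_2$.

\begin{definition}
A \emph{path} is an initial state together with a word in $a$ and $b$. The set of $3\cdot2^n$ paths of length $n$ is denoted by $\Omega_n$. A \emph{closure} of a path $w$ is an oriented knot obtained by joining the six ends of its braid by a tangle with at most three crossings. We fix one closure $K(w)$ for each $w$. A \emph{plat closure} of $w$ is a link obtained by capping off two adjacent, oppositely oriented strands at each end and joining the two remaining ends without crossings.
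\end{definition}

Closures exist, since three chords realize any matching of the six ends. The genus of $K(w)$ and the number of jumps of its signature function are at most $n+3$ for $w\in\Omega_n$. Reflection in the horizontal axis exchanges $a$ with $b$ and $o_1$ with $o_3$. It defines an involution $w\mapsto w^*$, and the mirror image of $K(w)$ is a closure of $w^*$.

\begin{lemma}\label{lem:cut}
Any closure of a path is related to any of its plat closures by $O(1)$ oriented saddle moves. If $uv$ is a concatenation of paths, then $d(K(uv),K(u)\#K(v))=O(1)$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Any two oriented tangles with the same nonempty boundary are related by saddle moves: smooth the crossings, absorb the circles, and reconnect the arcs. Only finitely many closing tangles occur, so the first claim follows. A single saddle move between $u$ and $v$, on two adjacent and oppositely oriented strands, turns a plat closure of $uv$ into a connected sum of plat closures of $u$ and $v$. This gives the second claim.
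\end{proof}

The states along a uniformly random path form a stationary Markov chain. Its transition matrix $\mathbf P$ is symmetric, with eigenvalues $1,\frac12,-\frac12$. Hence
\begin{equation}\label{eq:mix}
\left|\mathbf P^r(o_i,o_j)-\tfrac13\right|\le2^{-r}.
\end{equation}

\begin{lemma}\label{lem:model}
For large $c$, let $\ell=\lceil2\log_2c\rceil$ and $n=c-2-2\ell$. Uniformly random elements $K\in\mathcal K(c)$ and $w\in\Omega_n$ can be coupled so that, with probability $1-O(c^{-2})$, either $K$ or its mirror image is within distance $O(\log c)$ of $K(w)$.
\end{lemma}

\begin{proof}
We use the set $T(c)$ of alternating diagrams from \cite{CL}; see \cite[Section 2]{CLMR}. It has $(2^{c-2}-(-1)^c)/3$ elements. Each knot in $\mathcal K(c)$ occurs twice in it, except for $O(2^{c/2})$ knots that occur once. A diagram in $T(c)$ begins with $a$, and it ends with $a$ if $c$ is odd and with $b$ if $c$ is even. At these two crossings both strands point right. The other $c-2$ crossings therefore form a path from $o_1$ to $o$, where $o=o_1$ for odd $c$ and $o=o_3$ for even $c$. Every such path occurs, because their number is also $(2^{c-2}-(-1)^c)/3$.

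Delete $\ell$ letters from each end of this path. A given element of $\Omega_n$ running from $o_i$ to $o_j$ results with probability proportional to $\mathbf P^\ell(o_1,o_i)\mathbf P^\ell(o_j,o)=\frac19+O(c^{-2})$. So the resulting law is within $O(c^{-2})$ of uniform in total variation. By Lemma \ref{lem:cut}, the deletion moves the knot a distance $O(\ell)$.
\end{proof}

In particular, the averages of $\gs$ and of $\|\sigma_K\|$ in the two models differ by $O(\log c)$.

For $w\in\Omega_n$ and $s\ge1$, the \emph{blocks of length $s$} are the first $N=\lfloor n/s\rfloor$ consecutive subpaths $w_1,\dots,w_N$ of that length.

\begin{lemma}\label{lem:variance}
Let $w$ be uniform in $\Omega_n$, and let $\xi_0,\dots,\xi_N$ be independent fair coins, independent of $w$. Let $Z$ count the indices $j$ for which $(\xi_{j-1},w_j,\xi_j)$ lies in a given set of probability $p$. Then $\E Z=Np$ and $\operatorname{Var}Z\le9Np$.
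\end{lemma}

\begin{proof}
The covariance of the events at $j$ and $j'$ is at most $p$ if $|j-j'|\le1$. Otherwise it is at most $3p^2\,2^{-(|j-j'|-1)}$, by \eqref{eq:mix}. Now sum over $j$ and $j'$.
\end{proof}

\section{Signature function}\label{sec:signature}

In this section, we find the limiting distribution of $S(w)=\sigma_{K(w)}$. Signatures are almost additive on braids \cite{GG}, and real-valued quasimorphisms obey a central limit theorem \cite{BH}. We need a version that is uniform in $x$. Let $\mathcal B$ be the closure in $L^\infty(0,4)$ of the step functions that jump only at algebraic numbers. It is a separable Banach space.

\begin{proposition}\label{prop:clt}
Let $w$ be uniform in $\Omega_n$. Then $S(w)/\sqrt n$ converges in distribution to a centered Gaussian element $G$ of $\mathcal B$, and $\E\|S(w)\|/\sqrt n\to\E\|G\|<\infty$. For every $\varepsilon>0$,
\begin{equation}\label{eq:smallball}
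\liminf_{n\to\infty}\Pr\big(\|S(w)\|<\varepsilon\sqrt n\big)>0.
\end{equation}
\end{proposition}

The error terms in the proof are controlled by the following estimate.

\begin{lemma}\label{lem:vc}
Let $s\ge2$. Suppose that $f$ assigns to each path of length $s$ an integer-valued step function with norm at most $C$ and at most $Cs$ jumps. Then the blocks of length $s$ of a uniform path satisfy
\[\E\Big\|\sum_{j=1}^N\big(f(w_j)-\E f(w_j)\big)\Big\|=O\big(\sqrt{N\log s}\big),\]
where the implied constant depends only on $C$.
\end{lemma}

\begin{proof}
Let $m_j$ be the conditional expectation of $f(w_j)$ given the two end states of $w_j$. Applying Lemma \ref{lem:variance} to each of the nine pairs of end states gives $\E\|\sum_j(m_j-\E m_j)\|=O(\sqrt N)$.

Given all the end states, the blocks are independent. Symmetrization with independent random signs $\epsilon_j$ therefore gives
\[\E\Big\|\sum_j(f(w_j)-m_j)\Big\|\le2\,\E\Big\|\sum_j\epsilon_jf(w_j)\Big\|.\]
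Fix the blocks and an integer $r$ with $|r|\le C$. Consider the sets $I_x=\{j:f(w_j)(x)=r\}$, where $x$ avoids all jumps. On any $k$ indices these sets cut out at most $Csk+1$ subsets, so their Vapnik--Chervonenkis dimension is $O(\log s)$. For a family of subsets $I$ of $\{1,\dots,N\}$ of dimension at most $D\ge1$, Dudley's inequality gives $\E\sup_I|\sum_{j\in I}\epsilon_j|=O(\sqrt{ND})$; see \cite[Section 8.3]{Ver}. Multiplying by $|r|$ and summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
For a path $uv$ with halves $u$ and $v$ of equal length, put $f(uv)=S(uv)-S(u)-S(v)$. By Lemma \ref{lem:cut} and \eqref{eq:basic}, Lemma \ref{lem:vc} applies to $f$ with an absolute constant $C$. Also $\|S(w)+S(w^*)\|=O(1)$, so $\|\E S(w)\|=O(1)$.

Fix $k\ge1$, and let $w_{i,j}$ be the $j$th block of $w$ of length $2^i$. Cut $w$ into pieces of decreasing length according to the binary expansion of $n$. Discard the pieces shorter than $2^k$, and halve the others repeatedly until they have length $2^k$. This gives
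\[S(w)=\sum_jS(w_{k,j})+\sum_{i>k}\sum_jf(w_{i,j})+O(2^k+\log n).\]
Put $Y_{k,n}=n^{-1/2}\sum_j\big(S(w_{k,j})-\E S(w_{k,j})\big)$. Subtracting expectations and applying Lemma \ref{lem:vc} for each $i$, we obtain
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\E\Big\|\frac{S(w)}{\sqrt n}-Y_{k,n}\Big\|=O\Big(\sum_{i>k}\sqrt{i2^{-i}}\Big).
\end{equation}
The right side tends to $0$ as $k\to\infty$.

For fixed $k$, the $Y_{k,n}$ lie in one finite-dimensional subspace of $\mathcal B$, and their second moments are bounded by Lemma \ref{lem:variance}. The blocks form an irreducible aperiodic finite Markov chain, so $Y_{k,n}$ converges in distribution to a centered Gaussian $G_k$. By the moment bound, it also converges in the Wasserstein metric $W_1$. This metric is complete, so \eqref{eq:approx} shows that the laws of $S(w)/\sqrt n$ and of $G_k$ converge in $W_1$ to a common limit, the law of some $G$. A limit of centered Gaussians is centered Gaussian, and convergence in $W_1$ gives convergence of the expected norms.

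By separability, $G$ lies in some open ball of radius $\varepsilon/2$ with positive probability. If $G'$ and $G''$ are independent copies of $G$, then $(G'-G'')/\sqrt2$ has the same law as $G$. Hence $\Pr(\|G\|<\varepsilon)>0$, which implies \eqref{eq:smallball}.
\end{proof}

\section{Topological 4-genus}\label{sec:top}

In this section, we show that the signature function nearly determines the topological 4-genus of a 2-bridge knot. We first give the argument, and then prove the four lemmas it uses.

\begin{proposition}\label{prop:top}
If the Alexander module of $K$ is cyclic, and in particular if $K$ is a 2-bridge knot, then $\gt(K)\le\frac12\|\sigma_K\|+26$.
\end{proposition}

Let $\Lambda=\Z[t^{\pm1}]$, with involution $t\mapsto t^{-1}$ and fixed ring $\Z[x]$, where $x=2-t-t^{-1}$. For a matrix, $^*$ denotes the conjugate transpose. Call a Hermitian matrix $A$ over $\Lambda$ \emph{admissible} if $A(1)$ has determinant $\pm1$ and signature $0$. It presents the nonsingular pairing $\lambda(u,v)=u^*A^{-1}v\in\Q(t)/\Lambda$ on $\coker A$. We use the following results.
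\begin{enumerate}
\item The Blanchfield pairing of every knot $K$ is presented by an admissible matrix. If it is presented by one of size $2g$, then $\gt(K)\le g$. This is due to Feller and Lewark \cite[Theorem 1.1]{FL} and rests on Freedman's disk theorem.
\item With a suitable sign convention, any such matrix satisfies $\sign A(\omega)=\sigma_K(x)$ away from the roots of $\det A$ \cite[Section 3]{BF}.
\item Every admissible matrix presents the Blanchfield pairing of some knot \cite{Lev,Tro}. Direct sum and negation correspond to connected sum and $K\mapsto-K$.
\item Finitely generated projective $\Lambda$-modules are free \cite{Swa}.
\end{enumerate}
We write $\sigma_A(x)=\sign A(\omega)$.

\begin{proof}[Proof of Proposition \ref{prop:top}]
Let $A$ be an admissible matrix for $K$, and let $2g=\|\sigma_K\|$. Lemma \ref{lem:diagonal} gives an admissible matrix $A'$ of size $2g$ such that $A_1=A\oplus(-A')$ satisfies the hypotheses of Lemma \ref{lem:rank} and $\coker A_1$ is generated by $5$ elements. By Lemmas \ref{lem:rank} and \ref{lem:lattice}, $A_1$ is Witt equivalent over $\Q(t)$ to an admissible matrix $A_0$ of size at most $14$.

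Realize $A'$ and $A_0$ by knots $K'$ and $K_0$. Then $\gt(K')\le g$ and $\gt(K_0)\le7$. The matrix $A_1\oplus(-A_0)$ is hyperbolic over $\Q(t)$, and its cokernel is generated by $19$ elements. Lemma \ref{lem:metabolic} gives $\gt(K\#-K'\#-K_0)\le19$. Subadditivity now gives $\gt(K)\le g+7+19$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
By \eqref{eq:basic} and Proposition \ref{prop:top}, we have $\gt(K)=\frac12\|\sigma_K\|+O(1)$ on $\mathcal K(c)$. Lemma \ref{lem:model} and Proposition \ref{prop:clt} give the asymptotic formula with $\kappa=\frac12\E\|G\|$. The lower bound on $\kappa$ follows from \eqref{eq:basic} and the average absolute signature $\sqrt{2c/\pi}+o(1)$ found in \cite[Theorem 1.1]{CLMR}.
\end{proof}

\subsection{Technical lemmas for Proposition \ref{prop:top}}\label{subsec:technical}

The first lemma approximates a signature function by that of a diagonal matrix. Over $\mathbb R[t^{\pm1}]$, diagonal presentations of Blanchfield pairings were studied by Borodzik and Friedl \cite{BF2}.

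\begin{lemma}\label{lem:diagonal}
Let $A$ be admissible with cyclic cokernel, and let $2g=\|\sigma_A\|$. There is an admissible matrix $A'$ of size $2g$ such that $A_1=A\oplus(-A')$ has the following properties: $\|\sigma_{A_1}\|\le2$, the nullity of $A_1(\omega)$ is at most $1$ whenever $|\omega|=1$, and $\coker A_1$ is generated by $5$ elements.
\end{lemma}

\begin{proof}
Since $\coker A$ is cyclic, $A(\omega)$ has nullity at most $1$. Thus every jump of $\sigma_A$ is $\pm2$. Also $\sigma_A=0$ near $x=0$. For $1\le j\le g$, let $e_j$ be $1$ where $\sigma_A\ge2j$ and $-1$ elsewhere, and let $e_{g+j}$ be $-1$ where $\sigma_A\le-2j$ and $1$ elsewhere. Then $\sigma_A=\sum_ie_i$, and exactly one $e_i$ jumps at each jump of $\sigma_A$.

Surround the jumps by open intervals with disjoint closures in $(0,4)$. Let $U_i$ be the union of the intervals in which $e_i$ jumps. Choose $h_i\in\Z[x]$ with sign $e_i$ on $[0,4]\setminus U_i$, and put
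\[f_i=e_i(0^+)+k_i\,x\,h_i(x),\qquad A'=\operatorname{diag}(f_1,\dots,f_{2g}).\]
This matrix is admissible. If the integer $k_i$ is large, then $f_i$ has sign $e_i$ outside $U_i$. Hence $\|\sigma_A-\sigma_{A'}\|\le2$.

Choose the $k_i$ in order, subject to two more conditions. First, $f_i$ should share no complex root with $\det A$ or with an earlier $f_j$. This excludes finitely many values of $k_i$, and it gives the nullity bound. Any two earlier polynomials then generate an ideal that contains a nonzero integer. Second, $k_i$ should be divisible by one such integer for each pair. Then $f_i\equiv\pm1$ modulo every maximal ideal that contains two earlier polynomials.

It follows that $\coker A'$ is locally generated by $2$ elements. Since $\Lambda$ has dimension $2$, Forster's theorem \cite{For} shows that it is generated by $2+2$ elements. One more generator accounts for $\coker A$.
\end{proof}

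\begin{lemma}\label{lem:rank}
Let $A$ be admissible. Suppose that $\|\sigma_A\|\le2$ and that $A(\omega)$ has nullity at most $1$ whenever $|\omega|=1$. Then the anisotropic part of $A$ over $\Q(t)$ has rank at most $14$.
\end{lemma}

\begin{proof}
Let $F=\Q(x)$ and $F'=F(\sqrt{-1})$. Write $I^nF$ for the powers of the fundamental ideal of the Witt ring. We first show that every torsion class $q\in I^3F$ has a representative of dimension at most $16$.

The field $F'$ has $2$-cohomological dimension $3$. Hence $I^4F'=0$ and $I^3F'\cong H^3(F',\Z/2)$. Suresh \cite[Theorem 1.1]{Sur} proved that, for the function field of a curve over a totally imaginary number field, every element of this cohomology group is a symbol. So every class in $I^3F'$ is represented by a Pfister form of dimension $8$. The vanishing of $I^4F'$ also implies that $I^4F$ is torsion-free \cite[Section 35]{EKM}, and so $2q=0$. The sequence
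\[I^3F'\xrightarrow{\ \text{transfer}\ }I^3F\xrightarrow{\ 2\ }I^4F\]
is exact \cite[Section 40]{EKM}. Thus $q$ is the transfer of a form of dimension $8$, and this transfer has dimension $16$.

Now let $D=\det A\in\Z[x]$. By the nullity hypothesis, $\sigma_A$ jumps exactly where $D$ changes sign, and each jump is $\pm2$. Choose $u\in\Q[x]$, with only rational roots and none in common with $D$, so that $\sign(uD)$ has the same jumps as $\sigma_A$ at these points. The function $\sigma_A-\sign(uD)$ takes values in $\{\pm1,\pm3\}$ and jumps only at rational points. So it equals $\sign f_1+\sign f_2+\sign f_3$ on $(0,4)$ for some $f_i\in\Q[x]$.

Diagonalize the Hermitian form $A\oplus\langle-uD,-f_1,-f_2,-f_3\rangle$ as $\langle a_1,\dots,a_{2k}\rangle$, with $a_i\in F$. Its signature vanishes on $(0,4)$, so $e=(-1)^k\prod a_i$ is positive there, apart from finitely many points. The quadratic form $\varphi=\langle a_1,\dots,a_{2k},1,-e\rangle$ then has signature zero on $(0,4)$. It has even dimension and trivial signed discriminant, so it lies in $I^2F$.

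We have $\Q(t)=F(\sqrt{x(x-4)})$. The trace form of $\varphi$, regarded as a Hermitian form, is therefore
\[q=\langle1,x(4-x)\rangle\otimes\varphi\in I^3F.\]
Its signature vanishes at all but finitely many real $x$, and hence at every ordering of $F$. By Pfister's local-global principle, $q$ is torsion. A Hermitian form is isotropic exactly when its trace form is. So the anisotropic part of the Hermitian form $\varphi$ has rank at most $16/2=8$. We obtained $\varphi$ from $A$ by adding a form of rank $6$, which gives the bound $14$.
\end{proof}

\begin{lemma}\label{lem:lattice}
The anisotropic part over $\Q(t)$ of an admissible matrix $A$ is represented by an admissible matrix $A_0$.
\end{lemma}

\begin{proof}
Let $L$ be the free $\Lambda$-module carrying the form $A$, and let $U$ be a maximal totally isotropic subspace of $L\otimes\Q(t)$. The anisotropic part is $U^\perp/U$. Let $L_1$ be the image of $L\cap U^\perp$ in it, and let $L_0$ be the intersection of the localizations of $L_1$ at the primes of height one. The form is $\Lambda$-valued on $L_0$, since this can be checked at those primes. The module $L_0$ is reflexive over a regular ring of dimension $2$. So it is projective, and hence free. Let $A_0$ be its Gram matrix.

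For a prime $\mathfrak p$ of height one, invert the elements outside $\mathfrak p\cup\bar{\mathfrak p}$. The result is a principal ideal domain with involution. In a basis adapted to $L\cap U\subset L\cap U^\perp\subset L$, the matrix $A$ becomes block anti-triangular, with middle block congruent to $A_0$. Thus $\det A_0$ divides $\det A$ at each $\mathfrak p$, and hence in $\Lambda$. It follows that $\det A_0(1)=\pm1$. The signatures of $A_0(\omega)$ and $A(\omega)$ agree for all but finitely many $\omega$, and so by continuity they agree at $\omega=1$.
\end{proof}

\begin{lemma}\label{lem:metabolic}
Let $A$ be admissible and hyperbolic over $\Q(t)$. If $M=\coker A$ is generated by $r$ elements, then its pairing $\lambda$ is presented by an admissible matrix of size $2r$.
\end{lemma}

\begin{proof}
Since $\det A(1)=\pm1$, neither $M$ nor the module $(\det A)^{-1}\Lambda/\Lambda$ containing the values of $\lambda$ has $\Z$-torsion. Over the principal ideal domain $\Q[t^{\pm1}]$, the matrix $A$ is congruent to one with a zero diagonal block of half the size. So $M\otimes\Q$ has a submodule equal to its own orthogonal complement. Its intersection $P$ with $M$ satisfies $P=P^\perp$, and $M/P$ has no $\Z$-torsion.

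Every maximal ideal of $\Lambda$ contains a rational prime. The Auslander--Buchsbaum formula therefore shows that $M/P$ has projective dimension at most $1$. Let $y_1,\dots,y_r$ be column vectors whose classes generate $M$. Their relations in $M/P$ form a free module, so $M/P=\coker B$ for an $r\times r$ matrix $B$ with nonzero determinant.

The pairing identifies $P$ with $\operatorname{Hom}(M/P,\Q(t)/\Lambda)$, which is generated by the rows of $B^{-1}$. Hence there are $z_1,\dots,z_r\in P$ with $\lambda(z_i,y_j)=(B^{-1})_{ij}$. Put $Y_{ij}=y_i^*A^{-1}y_j$. The matrix $B^*YB$ has entries in $\Lambda$, because $\lambda$ vanishes on $P$. Modulo $\Lambda$, the Gram matrix of $z_1,\dots,z_r,y_1,\dots,y_r$ is
\[\begin{pmatrix}0&B^{-1}\\(B^*)^{-1}&Y\end{pmatrix}=\widetilde A^{-1},\qquad\text{where}\quad\widetilde A=\begin{pmatrix}-B^*YB&B^*\\B&0\end{pmatrix}.\]
Since $\lambda$ is nonsingular, the surjection $\Lambda^{2r}\to M$ given by these elements has kernel $\widetilde A\Lambda^{2r}$. So $\widetilde A$ presents $\lambda$. Its determinant agrees with $\det A$ up to a unit, and the zero block forces $\sign\widetilde A(1)=0$.
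\end{proof}

\section{A lower bound for the smooth 4-genus}\label{sec:lower}

In this section, we prove Theorem \ref{thm:gap}. Subsection \ref{subsec:pair} constructs pairs of 2-bridge knots that signatures cannot distinguish but whose multiples are far apart. Subsection \ref{subsec:plant} inserts them into a random path.

\subsection{Knots with equal signature functions}\label{subsec:pair}

Let $F_r(p,q)$ be the linear plumbing of $2r$ unknotted annuli whose Seifert matrix has diagonal $-p,-q,\dots,-p,-q$, has $1$'s just above the diagonal, and is zero elsewhere. Its boundary is a 2-bridge knot $K_r(p,q)$. For example, $K_1(1,1)$ is the right-handed trefoil, and $K_1(2,2)$ is the knot $7_4$ with signature $-2$.

\begin{proposition}\label{prop:pair}
For each $r\ge1$ there is $m\ge1$ such that $J_r=K_r(m,m)\#-K_r(1,m^2)$ satisfies
\[\sigma_{J_r}=0\qquad\text{and}\qquad\gs(kJ_r)\ge\frac{kr}6\quad\text{for all }k\ge1.\]
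\end{proposition}

The obstruction is the invariant $\Gamma_K\colon\Z\to[0,\infty]$ that Daemi and Scaduto used to bound clasp numbers.

\begin{theorem}[Daemi--Scaduto \cite{DS}]\label{thm:DS}
\leavevmode
\begin{enumerate}
\item If $K$ is the connected sum of $N$ copies of $7_4$, then $\Gamma_K(i)=3i/5$ for $1\le i\le N$.
\item Let $X$ be the connected sum of $B^4$ with any number of copies of $\CPbar$. Suppose that $K$ bounds a connected, oriented, null-homologous, smoothly immersed surface in $X$ of genus $g$. Suppose that its singularities are transverse double points, $s_+$ of which are positive. If $i=-\sigma(K)/2-g\ge0$, then $\Gamma_K(i)\le s_+/2$.
\end{enumerate}
\end{theorem}

Part (1) is the computation used to prove \cite[Theorem 1]{DS}. Part (2) is \cite[Proposition 4.33]{DS} for a null-homologous cobordism from the unknot, with the trivial bundle. In that case the minimal reducible connection is unique and flat, so the energy term $\kappa_{\min}$ vanishes.

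To apply part (1), we need a cobordism to a sum of copies of $7_4$.

\begin{lemma}\label{lem:twist}
Let $K$ be a knot with a Seifert surface $F$ of genus $r$. For all large $m$ there is a smooth null-homologous annulus from $K_r(m,m)$ to $K$ in a connected sum of $S^3\times[0,1]$ with copies of $\CPbar$.
\end{lemma}

\begin{proof}
By a \emph{twist} of a Seifert surface we mean a right-handed full twist along an unknotted circle disjoint from the surface. Such a circle has linking number zero with the boundary knot. Attaching a $(-1)$-framed 2-handle along it therefore gives a null-homologous annulus in $(S^3\times[0,1])\#\CPbar$ from the old knot to the new one. So it suffices to turn $F_r(m,m)$ into $F$ by twists.

View $F_r(m,m)$ as a disk with $2r$ bands, one for each annulus. We may take the disk and the cores of the bands to be independent of $m$. Increasing $m$ by one adds a left-handed full twist to every band. Transport this decomposition to $F$ by an orientation-preserving homeomorphism, and isotope $F$ so that the two disks and the feet of the bands agree. The two systems of cores now differ by isotopy and finitely many crossing changes.

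At a crossing of cores there are two small circles around the two strands, in perpendicular directions. A right-handed full twist along one of them changes the crossing. Hence a sequence of twists that does not depend on $m$ makes the cores agree. The two surfaces then differ only by full twists in their bands. If $m$ is large, every band of the first surface has an excess of left-handed twists. We remove these by twists around single bands.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Choose $m$ as in Lemma \ref{lem:twist} for the sum of $r$ copies of $7_4$. The real matrix $\operatorname{diag}(m^{-1/2},m^{1/2},\dots,m^{-1/2},m^{1/2})$ is a congruence between the Seifert matrices of $K_r(m,m)$ and $K_r(1,m^2)$. Hence $\sigma_{J_r}=0$.

The surface $F_r(1,m^2)$ contains $r$ positive Hopf bands in alternate positions. Changing one positive crossing in each gives $K_r(0,m^2)$, which is the unknot. So $K_r(1,m^2)$ bounds an immersed disk in $B^4$ with $r$ double points, all positive.

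Let $g=\gs(kJ_r)$. We may assume that $g<kr$. Stack three surfaces:
\begin{itemize}
\item the boundary sum of $k$ of these disks, bounded by $kK_r(1,m^2)$;
\item a cobordism of genus $g$ from $kK_r(1,m^2)$ to $kK_r(m,m)$;
\item the sum of $k$ copies of the annulus from Lemma \ref{lem:twist}.
\end{itemize}
The result is null-homologous, has genus $g$, and has $kr$ positive double points. Its boundary is the sum of $kr$ copies of $7_4$, which has signature $-2kr$. Theorem \ref{thm:DS} with $i=kr-g$ gives
\[\frac35(kr-g)\le\frac{kr}2,\]
and so $g\ge kr/6$.
\end{proof}

\subsection{Exchanging blocks in a random path}\label{subsec:plant}

The cost of inserting $J_r$ into a path is independent of $r$, while its effect on the smooth 4-genus grows with $r$. This leads to the following statement.

\begin{proposition}\label{prop:plant}
Let $\varepsilon,R>0$. Call $w\in\Omega_n$ \emph{good} if $\|S(w)\|\le\varepsilon\sqrt n$ and $\gs(K(w))\ge R\sqrt n$. The proportion of good paths is bounded away from zero as $n\to\infty$.
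\end{proposition}

\begin{proof}
Every 2-bridge knot is a closure of a path, as one sees from $T(c)$ and the involution $w\mapsto w^*$. Take such paths for the two summands of $J_r$. Join them, using connecting paths of length at most $2$, into a path $v$ from $o_2$ to $o_2$. By Lemma \ref{lem:cut}, we have $d(K(v),J_r)=O(1)$.

The path $v^*$ also runs from $o_2$ to $o_2$. It has the same length $s$ as $v$, and it differs from $v$. Since 2-bridge knots are reversible, the mirror image of $J_r$ is $-J_r$. Thus $d(K(v^*),-J_r)=O(1)$.

For $k\ge1$, write $w\to w'$ if $w'$ is obtained by choosing $k$ blocks of $w$ of length $s$ that equal $v^*$ and replacing each by $v$. Cut both paths at the ends of these blocks and apply Lemma \ref{lem:cut}. We find that
\[d\big(K(w'),\,K(w)\#2kJ_r\big)\le Ck,\]
where $C>0$ is an absolute constant. In particular, $C$ does not depend on $r$. Proposition \ref{prop:pair} and \eqref{eq:basic} give
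\[\|S(w')\|\le\|S(w)\|+2Ck,\qquad\gs(K(w))+\gs(K(w'))\ge\Big(\frac r3-C\Big)k.\]
Put $\gamma=\varepsilon/(4C)$ and $k=\lfloor\gamma\sqrt n\rfloor$. Then fix $r$ so large that $(r/3-C)\gamma>2R$. This also fixes $v$ and $s$. For large $n$ we conclude:
\begin{equation}\label{eq:either}
\text{if $\|S(w)\|\le\tfrac12\varepsilon\sqrt n$ and $w\to w'$, then $w$ or $w'$ is good.}
\end{equation}

It remains to count. Let $Z(w)$ and $Z^*(w)$ be the numbers of blocks of $w$ equal to $v$ and to $v^*$. Both have mean $\mu=\lfloor n/s\rfloor/(3\cdot2^s)$, which grows linearly in $n$. Both have variance $O(n)$, by Lemma \ref{lem:variance}. By \eqref{eq:smallball} and Chebyshev's inequality, there are constants $p_0,B>0$ such that the set
\[\mathcal E=\big\{w:\ \|S(w)\|\le\tfrac12\varepsilon\sqrt n,\quad|Z(w)-\mu|\le B\sqrt n,\quad|Z^*(w)-\mu|\le B\sqrt n\big\}\]
has at least $p_0|\Omega_n|$ elements for all large $n$.

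Let $\mathcal E_0$ consist of the paths in $\mathcal E$ that are not good. Let $\mathcal E_1$ consist of the paths $w'$ such that $w\to w'$ for some $w\in\mathcal E_0$. By \eqref{eq:either}, every path in $\mathcal E_1$ is good. Put
\[n_-=\lfloor\mu-B\sqrt n\rfloor,\qquad n_+=\lceil\mu+B\sqrt n\rceil+k.\]
Each $w\in\mathcal E_0$ has at least $\binom{n_-}k$ successors. Each $w'\in\mathcal E_1$ satisfies $Z(w')\le n_+$, and so it has at most $\binom{n_+}k$ predecessors. Moreover,
\[\binom{n_+}k\Big/\binom{n_-}k\le\Big(\frac{n_+}{n_--k}\Big)^k=\big(1+O(n^{-1/2})\big)^k\le Q\]
for a constant $Q$ independent of $n$. Hence $|\mathcal E_0|\le Q|\mathcal E_1|$. Both $\mathcal E\setminus\mathcal E_0$ and $\mathcal E_1$ consist of good paths, so there are at least $|\mathcal E|/(1+Q)\ge p_0|\Omega_n|/(1+Q)$ good paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Apply Proposition \ref{prop:plant} with $2R$ in place of $R$, and then Lemma \ref{lem:model}. For all large $c$, a proportion at least $p>0$ of the knots in $\mathcal K(c)$ satisfy
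\[\|\sigma_K\|\le\varepsilon\sqrt c+O(\log c)\qquad\text{and}\qquad\gs(K)\ge2R\sqrt c-O(\log c).\]
By Proposition \ref{prop:top}, these knots have $\gt(K)\le\frac12\varepsilon\sqrt c+O(\log c)$. This proves the first claim.

Now take $\varepsilon=1$ and $R=2$. Since $\gs\ge\gt$ for every knot, we get $\ags(c)-\agt(c)\ge p\sqrt c$. By Proposition \ref{prop:kappa}, the second claim holds for any $\delta$ with $0<\delta<p/\kappa$.
\end{proof}

\section{An upper bound for the smooth 4-genus}\label{sec:upper}

In this section, we prove Theorem \ref{thm:upper}. We follow the cutting and cancelling method of \cite{BKLMR} and use the mirror operation on oriented words from \cite{CLMR}. There are three savings. Each cut uses only one saddle move, summands with two components are cancelled without first being made into knots, and the blocks have length close to $\log_2c$.

\subsection{Cancelling summands}

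Let $w\in\Omega_n$ have blocks $w_1,\dots,w_N$ of length $s$. Place coins $\xi_0,\dots,\xi_N\in\{\text{upper},\text{lower}\}$ at the ends of the blocks. At each end, select two adjacent and oppositely oriented strands: the upper pair in state $o_1$, the lower pair in state $o_3$, and the pair named by the coin in state $o_2$.

The \emph{type} of the $j$th block is $\tau_j=(\xi_{j-1},w_j,\xi_j)$. There are $12\cdot2^s$ types. Capping off the selected strands turns a type $\tau$ into a tangle $L(\tau)$, which consists of an arc running from left to right and possibly a circle.

Define an involution $\tau\mapsto\tau^\dagger$ by rotating the picture through $180^\circ$ in the page, changing all crossings, and reversing all orientations. It reverses the order of the letters and coins, and it exchanges $a$ with $b$, $o_1$ with $o_3$, and upper with lower. Let $Z_\tau$ be the number of blocks of type $\tau$, and put
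\[U=\sum_\tau\big(|Z_\tau-Z_{\tau^\dagger}|+1\big).\]

\begin{proposition}\label{prop:surface}
For every path and every choice of coins, $\gs(K(w))\le\frac N2+O(sU)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cut}, we may discard the letters after the last block at a cost of $O(s)$. Then $N+O(1)$ saddle moves turn the knot into the closure of the product $L(\tau_1)\cdots L(\tau_N)$, with one move on the selected pair at each junction. The factors commute up to isotopy, since this is a connected sum along the arcs.

Pair factors of type $\tau$ with factors of type $\tau^\dagger$ as far as possible. At most $U$ factors remain, including those with $\tau=\tau^\dagger$. Turn each remaining factor into a trivial arc by $O(s)$ saddle moves, smoothing its crossings and absorbing the resulting circles.

After a half turn about the horizontal axis, $L(\tau^\dagger)$ is the reflection of $L(\tau)$ in a plane perpendicular to that axis, with its orientation reversed. So the closure of $L(\tau)L(\tau^\dagger)$ bounds the oriented surface $L(\tau)\times[0,1]\subset B^3\times[0,1]$. This is a disk, possibly together with an annulus. Take the boundary sum of these surfaces along their disks. The result has Euler characteristic $1$ and no closed components.

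The cobordism given by the saddle moves is connected, because it starts at a knot and has no births. Attaching it gives a connected smooth surface of Euler characteristic $1-N-O(sU)$ bounded by $K(w)$. Its genus is $N/2+O(sU)$.
\end{proof}

\subsection{Analysis}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $w$ and the coins uniformly and independently. Each $\tau_j$ is then uniform on the set of types, so $Z_\tau$ and $Z_{\tau^\dagger}$ have the same mean. Lemma \ref{lem:variance} gives $\E|Z_\tau-Z_{\tau^\dagger}|=O(\sqrt{N2^{-s}})$. Summing over the types, we obtain
\[\E U=O\big(\sqrt{N2^s}+2^s\big).\]
Take $s=\lfloor\log_2n-5\log_2\log_2n\rfloor$. Then $\E U=O(n/\log^3n)$, and Proposition \ref{prop:surface} gives
\[\E\,\gs(K(w))\le\frac n{2s}+O\Big(\frac n{\log^2n}\Big)=\left(\frac12+O\Big(\frac{\log\log n}{\log n}\Big)\right)\frac n{\log_2n}.\]
Lemma \ref{lem:model} transfers this bound to $\mathcal K(c)$.
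\end{proof}

\end{document}
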